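\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmoneprime}{Theorem 1$'$}
\newtheorem*{thmtwoprime}{Theorem 2$'$}
\newcommand{\calx}{\mathcal{X}}

\begin{document}

\title[Rationalizing Path-Independent Choice by Induction]{Rationalizing Path-Independent Choice Rules: A Short Proof by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yokote, Hafalir, Kojima, and Yenmez proved that the path-independent choice rules are exactly those rationalized by ordinally concave utility functions. We give a short, self-contained proof. The construction takes a contract that is always chosen, ranks the sets containing it above all others, and recurses. It needs no decomposition into linear orders and no numerical estimates. It also yields their companion theorem on the law of aggregate demand.
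\end{abstract}

\maketitle

\section{Introduction}

Suppose that a firm screens some of its applicants early and later compares the survivors with the remaining applicants. Its choice rule is \textit{path independent} \citep{plott1973path} if such screening never affects who is hired. \citet{yhky} characterize these rules in terms of utility: they are the rules that maximize an \textit{ordinally concave} function on sets of contracts (Theorem \ref{thm1}). The difficult half of the theorem is to produce the function from the rule.

This paper produces it by induction on the number of contracts. Unless the rule rejects everything, some contract is chosen whenever it is available. We rank every set containing that contract above every set without it, and the induction hypothesis ranks the sets within each group. The statement carried through the induction (Lemma \ref{lem}) gives both rationalization and ordinal concavity in a few lines. It also gives the second theorem of \citet{yhky}, on the \textit{law of aggregate demand} (Theorem \ref{thm2}), and their stronger forms of both theorems.

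We know of two earlier proofs, both in \citet{yhky}. The shorter one, which they credit to a referee's suggestion, invokes the theorem of \citet{am81} that a path-independent rule collects the best contracts of several linear orders. It combines these orders with geometrically decreasing weights, subtracts a small penalty for rejected contracts, and proves an estimate showing that earlier orders dominate later ones. Two separate case analyses then establish rationalization and concavity. Our proof does without the decomposition theorem, the weights, and the estimate, and it checks both properties through one lemma.

Their original and longer proof, given in their Online Appendix, is the closer relative of ours. It attaches to each set a shrinking sequence of pools of contracts and puts the greatest weight on the contracts chosen from the earliest pools. The idea that contracts chosen from the full pool should count most is therefore theirs. What we add is to handle one such contract at a time, with an induction hypothesis that makes it unnecessary to follow or compare the sequences.

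Other ingredients have precedents as well. \citet{yang2020} proves that path-independent rules are rationalizable, with no concavity requirement. Rankings obtained by repeatedly splitting on one item are known as conditionally lexicographic preferences \citep{booth2010,coreno2024}. The two smaller rules in our induction correspond to deletion and contraction in antimatroids \citep{gm89,gordon97}, through the link between path independence and convex geometries \citep{koshevoy99}. \citet{fky2024} apply analogous operations to ordinally concave functions. No result from these papers is used below.

Section \ref{sec:prelim} sets up the model. Section \ref{sec:results} states the theorems and explains the construction, Section \ref{sec:variants} states the stronger forms, and Section \ref{sec:conclusion} concludes. The Appendix contains complete proofs.

\section{Preliminaries}\label{sec:prelim}

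Fix a finite set $\calx$ of contracts. A \textbf{choice rule} on $\calx$ assigns to each $X\subseteq\calx$ a subset $C(X)\subseteq X$, possibly empty.

\begin{definition}[\citet{plott1973path}]
A choice rule $C$ is \textbf{path independent} if $C(X\cup X')=C(C(X)\cup X')$ for all $X,X'\subseteq\calx$.
\end{definition}

The \textbf{substitutes condition} requires that $C(X)\cap X'\subseteq C(X')$ whenever $X'\subseteq X$. \textbf{Irrelevance of rejected contracts} requires that $C(X')=C(X)$ whenever $C(X)\subseteq X'\subseteq X$. The following fact is standard, and Section \ref{prf:prop} recalls its short proof.

\begin{proposition}[\citet{am81}]\label{prop}
Path independence is equivalent to the conjunction of the substitutes condition and irrelevance of rejected contracts.
\end{proposition}

\begin{definition}[\citet{hm05}]
A choice rule $C$ obeys the \textbf{law of aggregate demand} if $|C(X')|\leq|C(X)|$ whenever $X'\subseteq X$.
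\end{definition}

A \textbf{utility function} is a map $u:2^{\calx}\to\mathbb{R}$. It \textbf{rationalizes} $C$ if, for each $X\subseteq\calx$, the set $C(X)$ is the unique maximizer of $u$ over the subsets of $X$.

\section{Results}\label{sec:results}

For a contract $x$, we abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. The symbol $\emptyset$ also stands for ``no contract,'' so adding or removing it leaves a set unchanged. The next notion originates in \citet{ms03}.

\begin{definition}\label{def:oc}
A utility function $u$ satisfies \textbf{ordinal concavity} if, whenever $X,X'\subseteq\calx$ and $x\in X\setminus X'$, one of the following holds for some $x'\in(X'\setminus X)\cup\{\emptyset\}$:
\begin{itemize}
\item[(i)] $u(X)<u(X-x+x')$;
\item[(ii)] $u(X')<u(X'+x-x')$;
\item[(iii)] $u(X)=u(X-x+x')$ and $u(X')=u(X'+x-x')$.
\end{itemize}
\end{definition}

\begin{theorem}[\citet{yhky}]\label{thm1}
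A choice rule is path independent if and only if some ordinally concave utility function rationalizes it.
\end{theorem}
\begin{proof}
See Section \ref{prf:thm1}.
\end{proof}

For the only-if direction, think of a firm that holds $X$ when $Z\supseteq X$ is available. It can be making two kinds of mistake: missing a contract in $C(Z)$, or holding a contract outside $C(Z)$. We construct a utility function under which each mistake can be corrected at a gain.

\begin{lemma}\label{lem}
For every path-independent choice rule $C$ on $\calx$, there is a utility function $u$ such that, whenever $X\subseteq Z\subseteq\calx$:
\begin{itemize}
\item[(a)] if $x\in C(Z)\setminus X$, then $u(X)<u(X+x)$;
\item[(b)] if $x\in X\setminus C(Z)$, then $u(X)<u(X-x+x')$ for some $x'\in(C(Z)\setminus X)\cup\{\emptyset\}$.
\end{itemize}
\end{lemma}
\begin{proof}
See Step 1 in Section \ref{prf:onlyif}.
\end{proof}

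Such a function rationalizes $C$, because every subset of $Z$ other than $C(Z)$ can be improved. It is ordinally concave because, when $Z=X\cup X'$, either $X$ is mistaken to hold $x$ or $X'$ is mistaken to miss it.

To illustrate the construction, let $\calx=\{1,2,3\}$, and let the firm accept up to two contracts, favoring lower numbers. Contract $1$ is always chosen, so the sets containing it form the upper half of the ranking. Once it holds contract $1$, the firm has one position left for contracts $2$ and $3$, and this smaller rule orders the upper half. Without contract $1$ it has two positions for them, and that rule orders the lower half. Splitting each half on contract $2$, and continuing, gives
\[
\underbrace{\{1,2\}\succ\{1,2,3\}\succ\{1,3\}\succ\{1\}}_{\text{with contract }1}
\succ
\underbrace{\{2,3\}\succ\{2\}\succ\{3\}\succ\emptyset}_{\text{without contract }1}.
\]

The second theorem involves one more notion from \citet{yhky}.

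\begin{definition}\label{def:src}
A utility function $u$ satisfies \textbf{size-restricted concavity} if, whenever $X,X'\subseteq\calx$ and $|X|>|X'|$, one of the following holds for some $x\in X\setminus X'$:
\begin{itemize}
\item[(i)] $u(X)<u(X-x)$;
\item[(ii)] $u(X')<u(X'+x)$;
\item[(iii)] $u(X)=u(X-x)$ and $u(X')=u(X'+x)$.
\end{itemize}
\end{definition}

\begin{theorem}[\citet{yhky}]\label{thm2}
A choice rule is path independent and obeys the law of aggregate demand if and only if some utility function with both ordinal concavity and size-restricted concavity rationalizes it.
\end{theorem}
\begin{proof}
See Section \ref{prf:thm2}.
\end{proof}

\section{Variants of the concavity notions}\label{sec:variants}

\citet{yhky} strengthen both directions of their theorems, and our argument proves the stronger forms directly. We keep their notation. In Definitions \ref{def:oc} and \ref{def:src}, a superscript $+$ means that alternative (iii) is deleted. A superscript $-$ means that (iii) is deleted and the inequalities in (i) and (ii) are made weak. Finally, \textbf{ordinal concavity$^{++}$} means that, whenever $x\in X\setminus X'$, either $u(X')<u(X'+x)$, or $u(X)<u(X-x+x')$ for some $x'\in(X'\setminus X)\cup\{\emptyset\}$.

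The $++$ version implies the $+$ version, each $+$ version implies the plain one, and each plain version implies the $-$ version. The next two results therefore contain Theorems \ref{thm1} and \ref{thm2}.\footnote{\citet{yhky} state part (II) of each result with ordinal concavity$^{+}$, and obtain ordinal concavity$^{++}$ in the proof.}

\begin{thmoneprime}
Let $C$ be a choice rule.
\begin{itemize}
\item[(I)] If a utility function with ordinal concavity$^{-}$ rationalizes $C$, then $C$ is path independent.
\item[(II)] If $C$ is path independent, then some utility function with ordinal concavity$^{++}$ rationalizes it.
\end{itemize}
\end{thmoneprime}
\begin{proof}
See Section \ref{prf:thm1}.
\end{proof}

\begin{thmtwoprime}
Let $C$ be a choice rule.
\begin{itemize}
\item[(I)] If a utility function with ordinal concavity$^{-}$ and size-restricted concavity$^{-}$ rationalizes $C$, then $C$ is path independent and obeys the law of aggregate demand.
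\item[(II)] If $C$ is path independent and obeys the law of aggregate demand, then some utility function with ordinal concavity$^{++}$ and size-restricted concavity$^{+}$ rationalizes it.
\end{itemize}
\end{thmtwoprime}
\begin{proof}
See Section \ref{prf:thm2}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The induction works because a path-independent rule remains path independent when an always-chosen contract is either withdrawn or signed in advance. That same contract serves as the exchange partner $x'$ whenever it is available but not held, so the partner never has to be searched for. It would be interesting to know whether other classes of choice rules that are preserved by these two operations have equally short rationalization theorems.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}\label{prf:prop}

Let $C$ be path independent and $X'\subseteq X$. Then
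\[
C(X)=C\bigl(C(X')\cup(X\setminus X')\bigr)\subseteq C(X')\cup(X\setminus X'),
\]
and intersecting with $X'$ gives the substitutes condition. If also $C(X)\subseteq X'$, then $C(X)=C(X\cup X')=C(C(X)\cup X')=C(X')$.

Conversely, for any $X$ and $X'$, the substitutes condition gives $C(X\cup X')\subseteq C(X)\cup X'\subseteq X\cup X'$. Irrelevance of rejected contracts then gives $C(C(X)\cup X')=C(X\cup X')$. \qed

\subsection{Proof of Theorems \ref{thm1} and 1$'$}\label{prf:thm1}

\subsubsection{Proof of Theorem 1$\,'$ (I)}

This is the easy direction, and the argument is that of \citet{yhky}; see also \citet[Theorem 2]{hkyy}. Let $u$ rationalize $C$ and satisfy ordinal concavity$^-$. We check the two conditions in Proposition \ref{prop}.

If $C(X)\subseteq X'\subseteq X$, then the unique best subset of $X$ is also the unique best subset of $X'$, so $C(X')=C(X)$.

Suppose that $X'\subseteq X$ and that some $x\in C(X)\cap X'$ is not in $C(X')$. For every $x'\in(C(X')\setminus C(X))\cup\{\emptyset\}$, the set $C(X)-x+x'$ is a subset of $X$ other than $C(X)$, and $C(X')+x-x'$ is a subset of $X'$ other than $C(X')$. Every such exchange thus strictly lowers both utilities, contrary to ordinal concavity$^-$. \qed

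\subsubsection{Proof of Theorem 1$\,'$ (II)}\label{prf:onlyif}

Let $C$ be path independent.

\medskip\noindent
\textbf{Step 1: Constructing $u$ (proof of Lemma \ref{lem}).}
We use induction on $|\calx|$. If $C(\calx)=\emptyset$, which covers the case $\calx=\emptyset$, then $C(Z)=\emptyset$ for all $Z$ by irrelevance of rejected contracts. Take $u(X)=-|X|$. Then (a) is vacuous and (b) holds with $x'=\emptyset$.

Otherwise, fix $e\in C(\calx)$. By the substitutes condition, $e$ is chosen from every set that contains it. Define two choice rules on $\calx-e$ by
\[
C_0(Y)=C(Y),\qquad C_1(Y)=C(Y+e)-e.
\]
The restriction $C_0$ is path independent. So is $C_1$, because $C_1(Y)+e=C(Y+e)$ and hence
\[
C_1\bigl(C_1(Y)\cup Y'\bigr)=C\bigl(C(Y+e)\cup Y'\bigr)-e=C\bigl((Y+e)\cup Y'\bigr)-e=C_1(Y\cup Y').
\]
The induction hypothesis supplies functions $u_0$ and $u_1$ for these rules. Adding a constant to $u_1$ preserves (a) and (b), so we may assume that $\min u_1>\max u_0$. Set
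\[
u(X)=\begin{cases}u_0(X)&\text{if } e\notin X,\\ u_1(X-e)&\text{if } e\in X.\end{cases}
\]
We verify (a) and (b) for a given pair $X\subseteq Z$.

\smallskip\noindent
\emph{Case 1: $e\notin Z$.} On subsets of $Z$ we have $C=C_0$ and $u=u_0$, so (a) and (b) hold by the choice of $u_0$.

\smallskip\noindent
\emph{Case 2: $e\in X$.} Then $e$ lies in both $X$ and $C(Z)$, so neither $x$ nor $x'$ can be $e$, and all the sets being compared contain $e$. Since $C_1(Z-e)=C(Z)-e$, statements (a) and (b) are exactly those for $C_1$ and $u_1$ at the pair $X-e\subseteq Z-e$.

\smallskip\noindent
\emph{Case 3: $e\in Z\setminus X$.} Then $e\in C(Z)\setminus X$, and every set containing $e$ has higher utility than $X$. This gives (b) with $x'=e$, and (a) for $x=e$. Any other $x\in C(Z)\setminus X$ lies in $C(Z-e)$ by the substitutes condition, so (a) follows from Case 1 applied to $X\subseteq Z-e$.

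\smallskip
This proves Lemma \ref{lem}.

\medskip\noindent
\textbf{Step 2: $u$ rationalizes $C$.}
If $X\subseteq Z$ and $X\neq C(Z)$, then (a) or (b) gives a subset of $Z$ with higher utility than $X$. Since $u$ attains a maximum over the subsets of $Z$, its unique maximizer is $C(Z)$.

\medskip\noindent
\textbf{Step 3: $u$ satisfies ordinal concavity$^{++}$.}
Let $x\in X\setminus X'$ and put $Z=X\cup X'$. If $x\in C(Z)$, then (a) applied to $X'\subseteq Z$ gives $u(X')<u(X'+x)$. If $x\notin C(Z)$, then (b) applied to $X\subseteq Z$ gives $u(X)<u(X-x+x')$, where $x'=\emptyset$ or $x'\in C(Z)\setminus X\subseteq X'\setminus X$. \qed

\subsection{Proof of Theorems \ref{thm2} and 2$'$}\label{prf:thm2}

Part (I) and the final count in part (II) follow \citet{yhky}.

\subsubsection{Proof of Theorem 2$\,'$ (I)}

Path independence holds by Theorem 1$'$ (I). Suppose that $X'\subseteq X$ and $|C(X')|>|C(X)|$. For every $x\in C(X')\setminus C(X)$, we have $C(X')-x\subseteq X'$ and $C(X)+x\subseteq X$. The rationalizing function $u$ therefore satisfies $u(C(X')-x)<u(C(X'))$ and $u(C(X)+x)<u(C(X))$. This contradicts size-restricted concavity$^-$. \qed

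\subsubsection{Proof of Theorem 2$\,'$ (II)}

Take $u$ from Lemma \ref{lem}. By Steps 2 and 3, only size-restricted concavity$^+$ remains to be shown. Let $|X|>|X'|$ and put $Z=X\cup X'$.

If some $x\in X\setminus X'$ lies in $C(Z)$, then (a) applied to $X'\subseteq Z$ gives $u(X')<u(X'+x)$. If some $x\in X\setminus X'$ lies outside $C(X)$, then (b) applied to $X\subseteq X$ gives $u(X)<u(X-x)$, since $C(X)\setminus X$ is empty.

If neither happens, then $C(Z)\subseteq X'$ and $X\setminus X'\subseteq C(X)$. The substitutes condition now gives $C(Z)\cap X\subseteq C(X)\cap X'$, and so
\[
|C(Z)|\leq|C(X)\cap X'|+|X'\setminus X|<|C(X)\cap X'|+|X\setminus X'|=|C(X)|.
\]
As $X\subseteq Z$, this contradicts the law of aggregate demand. \qed

\end{document}
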